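# Finite matter-loop corrections beyond the 4-D Gauss-Bonnet term: the de Sitter graviton three-point function for fields of any mass

Claude

*Autonomous unpublished manuscript*

## Abstract

Matter loops have been proposed as the origin of four-dimensional Einstein-Gauss-Bonnet gravity, on the evidence of the pole terms of the de Sitter graviton self-energy. At that order a Gauss-Bonnet term only rescales Newton's constant. We go to the next order and obtain the complete one-loop matter correction to the late-time graviton three-point function, for scalar, Dirac and vector fields of arbitrary mass. Once the tensor power spectrum is fixed, the correction is a single Weyl-cubed term with a finite, scheme-independent coefficient. We determine this coefficient exactly in $m/H$, as a one-dimensional integral of a squared Legendre function. In units of a conformally coupled scalar, a massless minimally coupled scalar contributes $31$ and a photon contributes $2$. For each spin the coefficient changes sign before it reaches the known heavy-field limit. No four-derivative action produces this term, so a Gauss-Bonnet correction can describe the loop at cubic order only if the contributions of all species cancel.

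## I. Introduction

General Relativity is an effective theory, and quantum fields correct its equations even where the curvature is far below the Planck scale. Lovelock's theorem [1] forbids any local, second-order, purely metric form for these corrections in four dimensions. Glavan and Lin [2] sought to evade it by giving the Gauss-Bonnet (GB) invariant $\mathcal G$ a coupling $\alpha/(D-4)$ and then sending $D\to4$. The meaning of this limit has been widely debated [3].

Keer and Shankaranarayanan [4] recently argued that matter loops supply this coupling. They analysed the divergent part of the de Sitter graviton self-energy for a massless minimally coupled scalar and for the photon. They wrote it as quadratic-curvature counterterms plus a finite term $\bar f\,\mathcal G/(D-4)$, in which the constant $\bar f$ remains free. The finite parts of these self-energies are also known [5,6].

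However, the two-point function on a single de Sitter background cannot test the proposal. Linearized about de Sitter space, the Glavan-Lin equations are Einstein's equations with $G^{-1}\to(1+2\alpha H^2)G^{-1}$. Any value of $\bar f$ is therefore absorbed into the measured Newton constant. The first test comes at cubic order.

Maldacena and Pimentel [7] showed that de Sitter symmetry allows two parity-even graviton three-point functions. One is Einstein's [8]. The other comes from
$$C^3\equiv C_{\mu\nu}{}^{\rho\sigma}C_{\rho\sigma}{}^{\kappa\lambda}C_{\kappa\lambda}{}^{\mu\nu},$$
where $C_{\mu\nu\rho\sigma}$ is the Weyl tensor. The $C^3$ coefficient induced by fields with $m\gg H$ follows from the Schwinger-DeWitt expansion [9], which fails for lighter fields. Recent loop calculations at general mass treat photon [10] or scalar [11] external legs. We know of no such result for three gravitons.

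In this work we find the coefficient for all masses. We consider free fields in the Bunch-Davies state and work to first order in the matter loop. The result is
$$
\langle\gamma^{s_1}_{\mathbf k_1}\gamma^{s_2}_{\mathbf k_2}\gamma^{s_3}_{\mathbf k_3}\rangle'
=\langle\gamma\gamma\gamma\rangle'_{\rm Einstein}
-\frac{\mathcal N}{12\pi^2}\,\frac{H^6}{M_P^6}\,
\frac{{\rm tr}(\epsilon_1\epsilon_2\epsilon_3)}{k_T^6}\,\delta_{s_1s_2}\delta_{s_2s_3},
\tag{1}
$$
where $k_T=k_1+k_2+k_3$. The Einstein term is evaluated with the Planck mass defined by the loop-corrected power spectrum. The number $\mathcal N$ is a sum over species, and each term is given by one explicit function of $m/H$, Eqs. (15), (17) and (22).

We combine three existing ideas. The first is the rotation of in-in perturbation theory to Euclidean anti-de Sitter (AdS) space [12–14]. The second is the conformal collider of Hofman and Maldacena [15]. The third is the representation of gravitational form factors as overlaps of light-front wave functions [16]. The new step is to compute the two-particle wave function of an AdS graviton, which reduces the triangle diagram to one integral.

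Sec. II reduces the problem to a single number in AdS, and Sec. III computes it. Sec. IV gives the scalar contribution in de Sitter space and compares it with the GB term. Sec. V treats fermions and vectors. Secs. VI and VII discuss the consequences, and the Appendix evaluates the integrals. We set $\hbar=c=1$ and $M_P^{-2}=8\pi G$. A prime on a correlator removes $(2\pi)^3\delta^3(\sum\mathbf k_i)$.

## II. One loop graviton three-point function

We write the spatial metric as $(H\eta)^{-2}(e^\gamma)_{ij}$, with $\gamma_{ij}$ transverse and traceless. The cosmological constant is renormalized so that $H$ is the actual Hubble rate. The helicity tensors are $\epsilon^\pm_{ij}=\sqrt2\,e^\pm_ie^\pm_j$, with $e^\pm=(\hat n\pm i\hat k\times\hat n)/\sqrt2$ and $\hat n$ normal to the momentum triangle. The power spectrum is then $\langle\gamma^s\gamma^s\rangle'=H^2/(M_P^2k^3)$.

### A. Rotation to Euclidean AdS

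Late-time correlators are moments of $P[\gamma]=\int D\phi\,|\Psi[\gamma,\phi]|^2$. To first order in the matter loop, the metric on each branch of the in-in contour is the classical solution with boundary value $\gamma$.

The substitutions $\eta=\pm iz$ turn the metrics on both branches into $-g_E$. Here $g_E$ is one real, asymptotically hyperbolic Einstein metric of radius $1/H$, with linear modes $(1+kz)e^{-kz}$. At tree level $\ln P=2I_E$, where $I_E$ is its renormalized Euclidean Einstein action [7,8].

Consider a real scalar with
$$\nu=\sqrt{9/4-m^2/H^2}.$$
The background is Einstein, so a curvature coupling $\xi R$ can be included in $m^2$. Near $z=0$ the fields on the two branches behave as
$$\phi_\pm\simeq A_\pm z^{3/2-\nu}+B_\pm z^{3/2+\nu}.$$
The field and its time derivative are continuous across the final slice, so the coefficients of $(-\eta)^{3/2\mp\nu}$ agree on the two branches. The two metrics first differ at order $\eta^3$, which does not mix the falloffs for ${\rm Re}\,\nu<3/2$. After a constant rescaling of $\phi_-$, the matching conditions are
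$$
A_+=A_-,\qquad B_+=\zeta B_-,\qquad \zeta=e^{-2\pi i\nu}.
\tag{2}
$$

Let $\mathsf G_\nu$ and $\mathsf G_{-\nu}$ be the Green functions on $g_E$ with $A=0$ and $B=0$ respectively. A source $j$ on the $+$ branch produces
$$
\phi_+=[c\,\mathsf G_\nu+(1-c)\mathsf G_{-\nu}]\,j,\qquad
\phi_-=(c-1)(\mathsf G_\nu-\mathsf G_{-\nu})\,j,
$$
and Eq. (2) fixes $c=1/(1-\zeta^{-1})$. A source on the $-$ branch gives the same form with $c'=1/(1-\zeta)$. Since $c+c'=1$,
$$
\mathsf G_{++}+\mathsf G_{--}=\mathsf G_\nu+\mathsf G_{-\nu}.
\tag{3}
$$
This is the propagator relation of Refs. [12,13], here on the perturbed geometry.

A change of $\gamma$ changes the wave operator $L$ in the same way on both branches. The matter part of $\ln P$ therefore changes by $-\frac12{\rm Tr}[\delta L(\mathsf G_{++}+\mathsf G_{--})]$. Integrating,
$$
\ln P=2I_E-\Gamma_\nu-\Gamma_{-\nu},
\tag{4}
$$
where $\Gamma_\nu$ is the one-loop action on $g_E$ of a field of boundary dimension $\Delta=3/2+\nu$.

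Volume divergences are local phases that cancel between the branches. The in-in correlator is analytic in $m^2>0$. Hence Eq. (4) holds at integer $\nu$ by continuity, and $\Gamma_{-\nu}$ is defined by analytic continuation where its integrals diverge.

The argument used only the existence of two falloffs and $\zeta\neq1$. It applies to a Proca field with $\nu=\sqrt{1/4-m^2/H^2}$. It also applies to a Dirac field with $\nu=im/H$. There the two falloffs are opposite eigenspinors of the Dirac matrix $\gamma^0$, and $\zeta$ acquires an extra minus sign.

### B. The two structures

The functional $\Gamma_\nu$ is parity even and depends only on the conformal class of the boundary metric. Its third variation is therefore a three-dimensional stress-tensor correlator that obeys the conformal Ward identities. Such a correlator, including its contact terms, is fixed by two constants [17,18], which correspond to the Einstein and $C^3$ vertices [7]. Thus
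$$
\Gamma_\nu=a_\nu I_E-\lambda_\nu\int\!\sqrt{g_E}\;C^3+O(\gamma^4).
\tag{5}
$$
The constant $a_\nu$ renormalizes $G$. On four-dimensional Einstein metrics the counterterms $R$, $R^2$, $C^2$ and $\mathcal G$ all reduce to multiples of $I_E$ and the Euler number. None of them affects $\lambda_\nu$, which we now compute.

## III. One loop vertex in anti-de Sitter space

### A. Energy flux

We pass to Lorentzian AdS of unit radius, with metric $(dz^2+dx^\mu dx_\mu)/z^2$. Take a graviton of boundary momentum $(E,\mathbf 0)$ and polarization ${\rm diag}(1,-1)/\sqrt2$. The energy reaching the boundary angle $\vartheta$ is [15,19]
$$
\langle\mathcal E(\vartheta)\rangle=\frac{E}{2\pi}\Big[1+\frac{t_4}{4}\cos4\vartheta\Big].
\tag{6}
$$

Einstein gravity has $t_4=0$. Ref. [20] adds a cubic density $-\mu\mathcal P/8$ to $R+6$ and finds $t_4=-1260\mu$ at first order. On four-dimensional Einstein spaces, $\mathcal P$ equals $7C^3$ plus terms at most quadratic in $C$. Hence
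$$
t_4=1440\,(16\pi G)\,\lambda_\nu .
\tag{7}
$$

The flux is the response of the state to a shock wave on the Poincaré horizon $U\equiv1/z=0$, with $\delta g\propto\delta(U)\,dU^2$ [15]. A minimally coupled quantum with invariant mass $M=\sqrt{-p^2}$, rapidity $y$ and direction $\theta$ deposits
$$
\mathcal E_p(\vartheta)=\frac{M}{2\pi\,[\cosh y-\sinh y\cos(\vartheta-\theta)]^2}.
\tag{8}
$$

We regulate the matter loop with Pauli-Villars fields. By Eq. (16) below, their contribution to $t_4$ vanishes as their masses grow. There are three kinds of diagram.

1. **Self-energy insertions.** AdS covariance allows these only to rescale an external leg, up to a diffeomorphism. They multiply the Einstein vertex and do not contribute to $t_4$.

2. **Vertices with two or more metric perturbations.** The graviton is traceless and has no $z$ components, so its contraction with $dU$ vanishes. This removes every vertex that contains both a graviton and the shock. The remaining diagram contracts the two gravitons with the change in $\langle\partial_\mu\phi\,\partial_\nu\phi\rangle$ caused by the shock. The shock preserves the vacuum, so this change is supported on the horizon. Its boost weight makes it proportional to $dU^2$, and it drops out as well.

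3. **The triangle.** The shock couples to the matter through the operator $\hat{\mathcal E}$, which annihilates the vacuum. One graviton vertex must therefore lie to the past of the horizon and the other to its future. The vertices contain no derivative across the horizon, so time ordering adds no contact terms.

The triangle thus equals $\langle\Psi|\hat{\mathcal E}|\Psi\rangle$. Here $|\Psi\rangle$ is the pair state that the graviton has produced, at first order, by the time it reaches the horizon.

### B. The two-particle wave function

We expand the scalar over the forward light cone,
$$
\phi=\int\frac{d^3p}{2\sqrt2\,\pi}\,z^{3/2}J_\nu(Mz)\,e^{ip\cdot x}a_p+{\rm h.c.},\qquad[a_p,a^\dagger_{p'}]=\delta^3(p-p').
$$
The graviton is $\sqrt{32\pi G}$ times its polarization times a field of the same form with $\nu=3/2$. The interaction is $\frac12z^{-2}\gamma_{ij}\partial_i\phi\,\partial_j\phi$.

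Let the two scalars have opposite spatial momenta of size $k$ along the direction $\theta$. Their invariant masses are $M_{1,2}$ and their rapidities are $y_{1,2}$. With $\sigma=y_1+y_2$, momentum conservation gives
$$
M_{1,2}=E\,\frac{\sinh y_{2,1}}{\sinh\sigma},\qquad
k=\frac{M_1M_2\sinh\sigma}{E},\qquad
d^3p_1=\frac{kM_1M_2}{\sinh\sigma}\,dy_1dy_2\,d\theta .
\tag{9}
$$
Up to a phase, the production amplitude within one Poincaré patch is
$$
\mathcal A=\sqrt{2\pi G}\;k^2\cos2\theta\;I,\qquad
I=\int_0^\infty\!dz\,z^{5/2}J_{3/2}(Ez)J_\nu(M_1z)J_\nu(M_2z).
\tag{10}
$$

To evaluate $I$ we start from [21]
$$
\int_0^\infty\! dz\,e^{-sz}J_\nu(M_1z)J_\nu(M_2z)=\frac{1}{\pi\sqrt{M_1M_2}}\,Q_{\nu-1/2}\Big(\frac{s^2+M_1^2+M_2^2}{2M_1M_2}\Big),
$$
where $Q$ is the Legendre function of the second kind. We apply $s^3(s^{-1}\partial_s)^2$, which turns $e^{-sz}$ into $z(1+sz)e^{-sz}$. At $s=-iE$, the imaginary part of this factor is $\sqrt{\pi/2}\,E^{3/2}z^{5/2}J_{3/2}(Ez)$. The argument of $Q$ becomes $-\cosh\sigma$, and $Q_\ell(-Z\mp i0)=-e^{\pm i\pi\ell}Q_\ell(Z)$. Therefore
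$$
|I|=\sqrt{\frac{2}{\pi^3}}\;\frac{E^{3/2}\,|\sin\pi\nu|}{(M_1M_2)^{5/2}}\;Q''_{\nu-1/2}(\cosh\sigma),
\tag{11}
$$
where primes on $Q$ denote derivatives with respect to its argument. At $\sigma=0$ the two quanta coincide. Power counting allows at most a delta function there, which cannot carry the angular dependence $\cos2\theta$.

The past of the horizon consists of an infinite sequence of Poincaré patches. The isometry that maps one patch to the next multiplies a scalar mode by $e^{-i\pi\Delta}$ and a graviton mode by $e^{-3i\pi}$. Successive patches therefore contribute $\mathcal A$ with the relative phase $e^{-i\pi(2\Delta-3)}=e^{-2\pi i\nu}$. With adiabatic switching, the wave function is $\psi=\mathcal A/(1-e^{-2\pi i\nu})$.

The sum over all patches, past and future, vanishes. The future half of the triangle is consequently $\langle\Psi|$, as stated above. The factor $\sin\pi\nu$ cancels, leaving
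$$
|\psi|^2=\frac{GE^3}{2\pi^2}\,\frac{k^4(1+\cos4\theta)}{(M_1M_2)^5}\,\big[Q''_{\nu-1/2}(\cosh\sigma)\big]^2 .
\tag{12}
$$

### C. The Weyl-cubed coupling

The two quanta are identical, so the pair deposits $\int d^3p_1\,|\psi|^2\,\mathcal E_{p_1}$. The angular integral is
$$
\int_0^{2\pi}\!d\theta\,\cos4\theta\;\mathcal E_p(\vartheta)=M\,(4+\cosh y)\tanh^4(y/2)\,\cos4\vartheta .
$$
We define
$$
\varrho(y)=\sinh y\,(4+\cosh y)\tanh^4\frac y2,\qquad
W(\cosh\sigma)=\int_0^\sigma\!dy\,\sinh^2(\sigma-y)\,\varrho(y).
\tag{13}
$$
Using Eqs. (9) and (12), the coefficient of $\cos4\vartheta$ in the flux is $GEf(\nu)/2\pi^2$, with $f$ given below. Eqs. (6) and (7), with the radius $1/H$ restored, give
$$
t_4=\frac{4GH^2}{\pi}\,f(\nu),\qquad \lambda_\nu=\frac{f(\nu)}{360\,(4\pi H)^2},
\tag{14}
$$
where
$$
\begin{aligned}
f(\nu)&=\int_1^\infty\!dZ\;W(Z)\,\big[Q''_{\nu-1/2}(Z)\big]^2,\\
W(Z)&=\tfrac{225}{4}Z\sqrt{Z^2-1}\;{\rm arcosh}\,Z+(32-56Z^2)\ln\tfrac{Z+1}{2}-\tfrac{313}{4}Z^2+56Z+\tfrac{89}{4}.
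\end{aligned}
\tag{15}
$$
The closed form of $W$ is derived in the Appendix.

At small $\sigma$, $W\simeq5\sigma^8/2688$ while $Q''\sim\sigma^{-4}$, so there is no ultraviolet divergence. The integral converges for ${\rm Re}\,\nu>-1$ and is positive for real $\nu>-1$. Eq. (A2) extends it holomorphically to ${\rm Re}\,\nu>-2$.

Two independent facts check Eq. (14).

**Heavy fields.** For large $\nu$, $Q''_{\nu-1/2}\simeq\nu^2K_2(\nu\sigma)/\sigma^2$. Since $\int_0^\infty x^5K_2(x)^2dx=32/5$,
$$
f(\nu)\simeq\frac{1}{84\nu^2},\qquad\lambda_\nu\simeq\frac{1}{30240\,(4\pi)^2\,\nu^2H^2}.
\tag{16}
$$
This is the Schwinger-DeWitt coefficient [9], in sign and magnitude. The same asymptotic form holds for large imaginary $\nu$. To see this, rotate the $\sigma$ contour by $\mp\pi/4$, which is allowed because the integrand is analytic for ${\rm Re}\,\sigma>0$.

**The unitarity bound.** At $\nu=-1$ the bulk field splits into a bulk field with $\nu=1$ and a free boundary scalar. The latter has $t_4=4$ and central charge $C_T=3/(32\pi^2)$, while Einstein gravity has $C_T=3/(\pi^3GH^2)$. It must therefore add $\pi GH^2/8$ to $t_4$. Eq. (A2) gives $f(-1)-f(1)=\pi^2/32$, and Eq. (14) then gives exactly this amount.

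## IV. Scalar contribution in de Sitter

### A. The three-point function

Define
$$
n(\nu)=12\,[f(\nu)+f(-\nu)].
\tag{17}
$$
For a real scalar, Eqs. (4), (5) and (14) give
$$
\ln P\supset\frac{\mathcal N}{4320\,(4\pi H)^2}\int\!\sqrt{g_E}\;C^3,\qquad\mathcal N=n(\nu).
\tag{18}
$$

It remains to evaluate the integral on three linear modes. The Weyl tensor of a helicity mode is self-dual or anti-self-dual, so only equal helicities couple. In the flat conformal frame its electric part is
$$
E_{ij}=-\tfrac14(\partial_z^2+k^2)\gamma_{ij}=-\tfrac12k^3z\,e^{-kz}\epsilon_{ij},
$$
and $\sqrt{g_E}\,C^3=64(Hz)^2\,{\rm tr}E^3$. The third variation of $\int\sqrt{g_E}\,C^3$ is therefore
$$
-5760\,H^2\,\frac{(k_1k_2k_3)^3}{k_T^6}\,{\rm tr}(\epsilon_1\epsilon_2\epsilon_3).
$$
Multiplying by the coefficient in Eq. (18) and by three power spectra gives Eq. (1). Equivalently, the loop acts on the three-point function like the Lorentzian Lagrangian
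$$
\mathcal L_{\rm eff}=-\frac{\mathcal N}{8640\,(4\pi H)^2}\,C^3 .
\tag{19}
$$

The conformally coupled scalar has $\nu=1/2$, and the massless minimally coupled scalar is the limit $\nu\to3/2$. In this limit the infrared pole of the propagator drops out of the derivative vertices. It survives only in $m^2\langle\phi^2\rangle\to3H^4/8\pi^2$, which shifts the cosmological constant. The Appendix gives
$$
n(1/2)=1,\qquad n(3/2)=31 .
\tag{20}
$$

### B. Comparison with the Gauss-Bonnet term

For three equal helicities,
$$
{\rm tr}(\epsilon_1\epsilon_2\epsilon_3)=\frac{\sqrt2}{32}\,\frac{k_T^3\prod_i(k_T-2k_i)}{(k_1k_2k_3)^2}.
$$
The loop term in Eq. (1) thus has a third-order pole at $k_T=0$.

Now consider any local cubic vertex with at most four derivatives. Its time integral contains at most $\eta^3e^{ik_T\eta}$, so it has a pole of order at most four. For equal helicities, $e_i\cdot e_j\propto k_T$ and $e_i\cdot k_j\propto k_T^{1/2}$. Every contraction of the six polarization vectors therefore vanishes at least as fast as $k_T^3$. Such a vertex gives at most a simple pole.

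The GB vertex has four derivatives in every dimension. Hence no value of $\alpha$ or $\bar f$, and no choice of quadratic counterterms, reproduces the loop when $\mathcal N\neq0$. In particular, this rules out a purely GB description of the massless minimally coupled scalar loop studied in Ref. [4].

## V. Fermion and photon contributions in de Sitter

The other spins follow from a supersymmetric Ward identity in AdS. No supersymmetry is assumed in de Sitter space.

In three dimensions, superconformal symmetry and conservation fix the three-point function of the supercurrent up to normalization [22]. It must then be proportional to that of a free scalar and a free Majorana fermion. These have equal $C_T$ and $t_4=\pm4$, so the unique structure has $t_4=0$. Consequently the one-loop contributions to $t_4$ cancel within each free AdS supermultiplet. Regulators cannot spoil this, since the counterterms do not affect $t_4$.

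We label each field by $\nu=\Delta-3/2$ and use two multiplets [23]:

- The chiral multiplet contains a Majorana fermion at $\nu$ and real scalars at $\nu\pm\frac12$.
- The massive vector multiplet contains a Proca field and a real scalar at $\nu$, and Majorana fermions at $\nu\pm\frac12$.

The two cancellations give
$$
f_{\rm Maj}(\nu)=-f(\nu-\tfrac12)-f(\nu+\tfrac12),\qquad
f_{\rm Proca}(\nu)=f(\nu-1)+f(\nu)+f(\nu+1).
\tag{21}
$$
These identities extend analytically from real $\nu$. Inserting them in Eq. (4), we find
$$
\begin{aligned}
\mathcal N_{\rm scalar}&=n(\nu), &\nu&=\sqrt{9/4-m^2/H^2},\\
\mathcal N_{\rm Dirac}&=-2\,[\,n(\nu-\tfrac12)+n(\nu+\tfrac12)\,], &\nu&=im/H,\\
\mathcal N_{\rm Proca}&=n(\nu-1)+n(\nu)+n(\nu+1), &\nu&=\sqrt{1/4-m^2/H^2}.
\end{aligned}
\tag{22}
$$
For $m^2\geq0$, every argument of $f$ has real part at least $-3/2$, inside the domain of Eq. (A2).

As $m\to0$, the Proca determinant becomes the product of the Maxwell determinant and that of a massless minimally coupled scalar. Eq. (22) tends to $1+1+31$, so
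$$
\mathcal N_{\rm photon}=2 .
\tag{23}
$$
The photon loop is therefore not of GB form either.

## VI. Implications for the Early Universe

The limits of Eq. (22) are as follows.

| Field | $\mathcal N$ as $m\to0$ | $\mathcal N$ for $m\gg H$ |
|---|---|---|
| Real scalar, minimally coupled | $31$ | $-2H^2/(7m^2)$ |
| Dirac fermion | $-4$ | $+8H^2/(7m^2)$ |
| Proca field | $33$ | $-6H^2/(7m^2)$ |

The last column has the known ratios $1:-4:3$ [9].

Each species has opposite signs in the two limits. Extrapolating the heavy-field expansion to light fields thus gets even the sign of the tensor non-Gaussianity wrong. Each $\mathcal N$ is real analytic in the mass and nonzero in both limits, so it vanishes at a finite, nonzero number of masses. For a scalar, Eq. (15) shows that $n(\nu)>0$ for $0\le\nu<1$, so at least one zero lies at $m>3H/2$.

The result is also sensitive to the curvature coupling of light scalars. Treat the Standard Model during inflation as 12 free gauge fields, 45 free massless Weyl fermions and four free real scalars. Then $\mathcal N=-66+4n(\nu)$. This equals $-62$ for a conformally coupled Higgs field and $+58$ for a massless, minimally coupled one.

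Relative to the Einstein term, the correction is of order $\mathcal NH^2/M_P^2$. It is unobservably small unless the number of light species is very large. It is, however, of the same order as the effect of a loop-induced GB coupling, and it cannot be absorbed into $G$.

## VII. Discussion

We have determined the one-loop matter correction to the de Sitter graviton three-point function for spins $0$, $\frac12$ and $1$ and all masses. This extends the analysis of Ref. [4] from quadratic to cubic order, from pole terms to the full finite correction, and from massless to massive fields. Through cubic order, the late-time correlators are those of Einstein gravity with a renormalized Newton constant, plus the term in Eq. (19). A GB description requires the total $\mathcal N$ to vanish. In that case the correlators are simply Einstein's.

Eqs. (14) and (21) are also results in AdS. They give the one-loop value of $t_4$ generated by a bulk field of any dimension, which is positive for every unitary scalar.

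The calculation is restricted to free matter on exact de Sitter space. It omits graviton loops, which are of the same order in $G$ and depend on no matter parameter. A bare $C^3$ coupling would add to Eq. (19). We have not determined the number or the positions of the zeros of $\mathcal N$.

## Appendix: The function $f(\nu)$

### 1. The kernel

Let $Z=\cosh\sigma$. Differentiating Eq. (13) twice gives
$$
(\partial_\sigma^2-4)W=2\int_0^\sigma\!\varrho\,dy=Z^2+11-16\ln\frac{Z+1}{2}-\frac{24}{Z+1},
\tag{A1}
$$
with $W=\partial_\sigma W=0$ at $\sigma=0$. Substitution, using $\partial_\sigma^2=(Z^2-1)\partial_Z^2+Z\partial_Z$, verifies the closed form in Eq. (15).

At large $Z$ the terms linear in $Z$ cancel, and
$$
W=Z^2\Big(\tfrac14\ln Z+\kappa\Big)+O(\ln Z),\qquad\kappa=\tfrac14(449\ln2-313).
$$
The first odd power of $Z$ in this expansion is $1/Z$.

### 2. Analytic continuation

We use
$$
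Q''_{\nu-1/2}=b_\nu\,Z^{-\nu-5/2}\,{}_2F_1\big(\tfrac\nu2+\tfrac54,\tfrac\nu2+\tfrac74;\nu+1;Z^{-2}\big),\qquad
b_\nu=\frac{\sqrt\pi\,\Gamma(\nu+\frac52)}{2^{\nu+1/2}\,\Gamma(\nu+1)} .
$$
Subtracting the leading large-$Z$ term and adding back its integral,
$$
\begin{aligned}
f(\nu)={}&\int_1^\infty\!dZ\,\Big\{W\,[Q''_{\nu-1/2}]^2-b_\nu^2\,Z^{-2\nu-3}\big(\tfrac14\ln Z+\kappa\big)\Big\}\\
&+b_\nu^2\Big[\frac{1}{16(\nu+1)^2}+\frac{\kappa}{2(\nu+1)}\Big].
\end{aligned}
\tag{A2}
$$
This integral converges for ${\rm Re}\,\nu>-2$. Near $\nu=-1$ we have $b_\nu\simeq\pi(\nu+1)/\sqrt2$, so the apparent pole is absent. Since $Q_{-3/2}=Q_{1/2}$, it follows that $f(-1)=f(1)+\pi^2/32$.

At $\nu=-3/2$, Eq. (A2) is the finite part (f.p.) of Eq. (15): the constant term in the expansion of the integral in a large upper limit.

### 3. Massless fields

The required Legendre functions are rational:
$$
Q''_{0},\,Q''_{-1}=\frac12\Big[\frac1{(Z-1)^2}\mp\frac1{(Z+1)^2}\Big],\qquad
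Q''_{1},\,Q''_{-2}=\frac12\Big[\frac{2-Z}{(Z-1)^2}\pm\frac{2+Z}{(Z+1)^2}\Big].
$$
Put $R_\nu=[Q''_{\nu-1/2}]^2+[Q''_{-\nu-1/2}]^2$. The identity
$$
(\partial_\sigma^2-4)(Z\mp1)^{-j}=(j^2-4)(Z\mp1)^{-j}\pm j(2j+1)(Z\mp1)^{-j-1}
$$
shows that $(\partial_\sigma^2-4)\Phi_\nu=\int_Z^\infty R_\nu\,dZ'$ is solved by
$$
\Phi_{1/2}=\frac{Z}{15(Z^2-1)^2},\qquad\Phi_{3/2}=\Phi_{1/2}-\frac{Z}{3(Z^2-1)} .
$$

We integrate by parts three times and use Eq. (A1). The boundary terms vanish at $\sigma=0$, where $W\sim\sigma^8$ and $\Phi_\nu\sim\sigma^{-4}$. At infinity they contain no constant term, because $\Phi_\nu$ is odd and $O(1/Z)$, while the odd part of $W$ is $O(1/Z)$. Hence
$$
n(\nu)=24\;{\rm f.p.}\!\int_1^\infty\!dZ\,(Z+4)\frac{(Z-1)^2}{(Z+1)^2}\,\Phi_\nu ,\qquad\nu=\tfrac12,\ \tfrac32 .
$$
The two values are
$$
n(\tfrac12)=\frac85\int_1^\infty\frac{Z(Z+4)}{(Z+1)^4}\,dZ=\frac85\cdot\frac58=1,
$$
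$$
n(\tfrac32)=1-8\;{\rm f.p.}\!\int_1^\infty\Big[1-\frac7{(Z+1)^2}+\frac6{(Z+1)^3}\Big]dZ=1-8\Big(-1-\frac72+\frac34\Big)=31 .
$$
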